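# On solitary waves of the cubic Schrödinger equation trapped on circular orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing cubic NLS equation in dimensions two and three, with or without a radial potential. The finite dimensional systems which govern distant solitons have bounded orbits, and it is an open problem whether solutions that do not radiate can follow them. We answer this question for rigid rotations. No finite energy rotating wave consists of one soliton on a large circle around a potential well, or of a symmetric ring of $K\ge2$ well separated solitons. This holds for every nonzero angular velocity, and it includes Coulomb tails in dimension three. The obstruction is a resonance with the continuous spectrum which lies beyond all orders of perturbation theory. A positivity argument shows that it never vanishes, so no genericity or Fermi golden rule assumption is needed.

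## 1. Introduction

### 1.1. Setting of the problem

We consider
$$i\partial_tu+\Delta u+V(|x|)u+|u|^2u=0,\qquad x\in\mathbb R^d,\quad d\in\{2,3\},\tag{1.1}$$
where $V$ is real and bounded, possibly zero. Let $Q$ be the positive radial solution of $\Delta Q-Q+Q^3=0$. For $V=0$ it generates the solitary wave $e^{it}Q$.

Solitary waves which are far from each other, and from the well, move at leading order like classical particles. The unbounded trajectories of these particles have been realized by exact solutions in many settings. Martel and Merle [14] treated distinct constant speeds. Krieger, Martel and Raphaël [11] treated the hyperbolic and parabolic Kepler motions for the Hartree equation. Logarithmic distances were obtained by Nguyen [17] for two solitons, and by Martel and Raphaël [15] for regular polygons in the planar cubic equation. Naumkin and Raphaël [16] treated a soliton leaving a potential well, for $L^2$ subcritical powers. All these constructions use the decay of the interaction in time.

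The particle systems also have bounded trajectories. Whether these correspond to compact solutions, that is, solutions which do not radiate, is raised in [16] as a fundamental open problem.

### 1.2. Trapped motions and radiation

The simplest bounded trajectories are circles. In a slowly varying potential, the center of a soliton obeys $\ddot z=2\nabla V(z)$ at leading order. This equation has a circular orbit of radius $R$ and angular velocity $\Omega$ whenever $\Omega^2R=-2V'(R)$. For $V\sim r^{-\rho}$ with $\rho<2$, the orbit is stable and has negative energy, so it belongs to the trapped regime of [16]. For $V=0$, two solitons in phase attract each other, and the reduced system has circular orbits of every large radius. Rotating rings of solitons have also been studied in optics [5].

An exact solution following such an orbit rigidly is a *rotating wave*
$$u(t,x)=e^{i\omega t}\phi(\mathcal R_{-\Omega t}x),\qquad \phi\in H^1(\mathbb R^d),\tag{1.2}$$
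where $\mathcal R_\alpha$ is the rotation of angle $\alpha$ in the $(x_1,x_2)$ plane. If $\theta$ is the polar angle in this plane, the profile solves
$$-\Delta\phi+\omega\phi+i\Omega\,\partial_\theta\phi-V\phi=|\phi|^2\phi .\tag{1.3}$$
For $\omega,\Omega>0$, the angular mode $e^{im\theta}$ lies in the continuous spectrum as soon as $m>\omega/\Omega$. One therefore expects radiation. On a large orbit, however, $\omega/\Omega$ is very large, and the coupling to these modes is smaller than any power of $1/R$.

The available results do not decide whether this coupling vanishes. Solitons are known to follow bounded orbits for long finite times, see Fröhlich, Gustafson, Jonsson and Sigal [7], and Wu [21] for elliptic Hartree two-solitons. Radiation is known to destroy small oscillations under a genericity or Fermi golden rule assumption, see Sigal [19] and Gang and Sigal [8]. The closest obstruction beyond all orders concerns small Klein–Gordon breathers on the line. It was found by Segur and Kruskal [18] and established by Gomide, Guardia, Seara and Zeng [9], with a Stokes constant shown there to be nonzero for generic nonlinearities. We know of no earlier theorem which excludes the circular orbits above for (1.1).

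### 1.3. Assumptions on the potential

Let $A\ge1$, $\delta>0$, and let $R$ be the radius of the orbit.

**Condition 1.1.** *The radial potential $V$ satisfies $-A\le V\le1-A^{-1}$ and is $C^1$ for $r\ge R/2$. Moreover, one of the following holds.*

*I. Fast decay: $d\in\{2,3\}$, and $|V|+r|V'|\le\delta R^2r^{-2}$ for $r\ge R/2$.*

*II. Slow decay: $d=3$, and there is $\rho\in[1,2]$ such that $|V|\le Ar^{-\rho}$ and $A^{-1}r^{-\rho}\le-rV'\le Ar^{-\rho}$ for $r\geq R/2$.*

The bound $\sup V<1$ is the one imposed in [16] for a soliton of unit scale. For large $R$, the condition is satisfied by $V=0$, by $ae^{-b\sqrt{1+r^2}}$, and by $a(1+r^2)^{-\rho/2}$. Here $0<a<1$, $b>0$, and $\rho\ge1$ if $d=3$, $\rho\ge2$ if $d=2$. Case I also contains the wide shallow wells $\epsilon V_0(x/R)$, where $V_0$ is a radial Schwartz function and $\epsilon$ is small.

### 1.4. Statement of the result

For integers $K\ge1$ and $\ell$, put
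$$Q_R(x)=\sum_{k=0}^{K-1}e^{2\pi i\ell k/K}Q(x-z_k),\qquad z_k=\mathcal R_{2\pi k/K}(Re_1).$$

**Theorem 1.2.** *Let $d\in\{2,3\}$, $K\ge1$ and $A\ge1$. There is $\delta>0$ with the following property. Let $R\ge\delta^{-1}$, let $V$ satisfy Condition 1.1, and let $\ell\in\mathbb Z$, $\omega\in\mathbb R$ and $\Omega\ne0$. Then (1.1) has no solution of the form (1.2) such that*
$$\|\phi-Q_R\|_{H^1}\le\delta,\qquad \phi\circ\mathcal R_{2\pi/K}=e^{2\pi i\ell/K}\phi.\tag{1.4}$$

*Comments on the result.*

*1. The hypotheses.* For $K=1$ the symmetry assumption is empty. For $K\ge2$ we impose a polygonal symmetry, as in [15]. The case $V=0$, $K=2$, $\ell=0$ is the two-body problem for the free equation. We assume no decay of $\phi$ beyond $H^1$ and no lower bound on $|\Omega|$. Other soliton scales reduce to this one by scaling. No Galilean factor appears in $Q_R$, because the speed on the orbits of Section 1.2 tends to zero as $R\to\infty$.

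*2. What is not proved.* The theorem concerns rigid rotations, and not general compact solutions. It also uses the cubic nonlinearity, which is $L^2$ critical for $d=2$ and supercritical for $d=3$. Eccentric orbits, the subcritical powers of [16], and the Hartree equation remain open.

*3. Overview of the proof.* Normalize $\omega=1$ and put $N=1/\Omega$. We test the equation against a regular solution of the linear equation in one mode $M\approx2N$, and estimate the result in two ways.

First, finite energy forces the mode $M$ to decay almost like $(R/r)^M$ up to $r\sim N$. A radiating mode would be larger by a factor of about $e^{r^2/8N}$. Hence the tested nonlinearity is $O(e^{-cN})$. This step uses weighted virial estimates of the type introduced by Froese and Herbst [6], with a weight depending on the mode.

Second, all angular Fourier coefficients of $\phi$ are nonnegative, up to errors $e^{-cN}$. Indeed, replacing them by their moduli does not increase the quadratic energy and does not decrease the $L^4$ norm, while $\phi$ is a nondegenerate constrained minimizer near the solitons. This majorant property goes back to Hardy and Littlewood. It has been used for ground states by Boulenger and Lenzmann [2], Lenzmann and Sok [13], and Kfoury and Le Coz [10]. Here it rules out cancellations. The cubic interaction then carries a lower bound from the low modes up to the mode $M$, and the tested nonlinearity is at least $e^{-o(N)}$.

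Section 2 sets up the angular decomposition. Section 3 deduces Theorem 1.2 from four lemmas. The positivity and the lower bound are proved in Section 4, and the a priori estimates in Section 5. The latter rely on a far field estimate proved in Section 6. Two elementary facts are left to the Appendix.

### Notations

We write $x=(\varrho\cos\theta,\varrho\sin\theta,x')$ with $x'\in\mathbb R^{d-2}$, and $r=|x|$. We set $(f,g)=\operatorname{Re}\int f\bar g$ and $\|f\|=\|f\|_{L^2}$. The spaces $L^p(a,b)$ and $H^1(a,b)$ refer to the shell $a\le r\le b$. On all the shells we use, $H^1\subset L^6$ with a uniform constant. A *cutoff* is a smooth radial function with values in $[0,1]$, whose $j$-th derivative is $O(l^{-j})$ on a transition layer of width $l$.

We expand $f=\sum_mf_me^{im\theta}$, where $f_m$ is *axisymmetric*, that is, independent of $\theta$. We say that $f$ is *in mode $m$* if it reduces to the term of index $m$. In that case
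$$|\nabla f|^2\ge m^2r^{-2}|f|^2.\tag{1.5}$$
We put $f^\sharp=\sum_m|f_m|e^{im\theta}$. Finally, $\nu(z)=\operatorname{dist}(z,[0,\infty))$ for $z\in\mathbb C$.

## 2. Angular decomposition

### 2.1. Normalization

If Theorem 1.2 fails, there is a sequence of counterexamples with $\delta\to0$. We omit its index. The symbol $o(\cdot)$ refers to this limit, the constants $c,C>0$ do not depend on the index, and inequalities are asserted for large index. We pass to subsequences freely. In particular, $\ell$ modulo $K$ and the case in Condition 1.1 are fixed. After a reflection, $\Omega>0$.

On the unit ball centered at $z_0$, equation (1.3) and the bound (1.4) give
$$(\omega-1)Q+i\Omega R\,\partial_2Q=o(1+|\omega|+\Omega R)\quad\text{in }H^{-1}.$$
Thus $\omega\to1$ and $\Omega R\to0$. We rescale to $\omega=1$, which only changes $A$ and $\delta$ by bounded factors and keeps $\delta\to0$ in (1.4). With $N=1/\Omega$, we have
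$$R\to\infty,\qquad R=o(N),\qquad\|\phi-Q_R\|_{H^1}=o(1),\tag{2.1}$$
$$H\phi=F:=|\phi|^2\phi,\qquad H=-\Delta+1-V+iN^{-1}\partial_\theta.\tag{2.2}$$
By elliptic regularity, $\phi\in H^2_{loc}$.

In mode $m$, the operator $H$ is $-\Delta+\lambda_m-V$ with $\lambda_m=1-m/N$. The function $v_m=\phi_me^{im\theta}$ vanishes unless $m\equiv\ell$ modulo $K$, and
$$Hv_m=F_me^{im\theta},\qquad F_m=\sum_{m_1+m_2-m_3=m}\phi_{m_1}\phi_{m_2}\bar\phi_{m_3}.\tag{2.3}$$
The sum converges absolutely on almost every circle. We set
$$Z=r^{-2}+|V|+r|V'|,\qquad Y=\min\{1,N^2r^{-2}\}+\min_m|\lambda_m|.$$
In both cases of Condition 1.1, $Z=o(1)$ uniformly for $r\ge R/2$.

### 2.2. Localization

The quadratic form of $H$ is $q(f)=\int\mathfrak q(f)$, where
$$\mathfrak q(f)=|\nabla f|^2+(1-V)|f|^2-N^{-1}\operatorname{Im}(\bar f\partial_\theta f).$$
We have $|\partial_\theta f|\le r|\nabla f|$. Treating $r\le R/2$ and $r\ge R/2$ separately, we find $c_0\in(0,1)$ such that
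$$\mathfrak q(f)\ge c_0(|\nabla f|^2+|f|^2)\qquad\text{for }r\le3N/2.\tag{2.4}$$
For real, Lipschitz, compactly supported $h$, testing (2.2) against $h^2\phi$ gives Agmon's identity [1]
$$q(h\phi)=\int|\nabla h|^2|\phi|^2+(h^2F,\phi).\tag{2.5}$$
For radial $h$, it also holds for each mode separately. Let $\mathsf d(x)=\min_k|x-z_k|$.

**Lemma 2.1.** *We have*
$$\int_{r\le N}e^{c\mathsf d}(|\nabla\phi|^2+|\phi|^2)\le C.$$
*In particular $\|\phi\|_{H^1(N/8,N)}\le e^{-cN}$. Moreover $|\phi|\le Ce^{-c\mathsf d}$ for $r\le2R$, and $\phi(z_0+\cdot)\to Q$ locally uniformly.*

*Proof.* Let $\mathsf d_1=\min\{\mathsf d,(3N/2-r)_+\}$ and $h=(e^{c\mathsf d_1}-e^{cb})_+$. Then $|\nabla h|\le c(h+e^{cb})$. The last term of (2.5) is at most $\|\phi\|^2_{L^4(\mathsf d\ge b)}\|h\phi\|_{L^4}^2$. Fix $c$ small and $b$ large. Then (2.1), (2.4) and (2.5) give $\|h\phi\|_{H^1}\le C$. Since $\mathsf d_1\ge\mathsf d/4$ for $r\le N$, the first estimate follows.

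For $r\le3R$ we have $|\Delta\phi|\le C(|\phi|+|\nabla\phi|+|\phi|^3)$. Interior estimates therefore bound the $H^2$ norm of $\phi$ on unit balls by $Ce^{-c\mathsf d}$. The remaining claims follow from the compact local embedding $H^2\subset C^0$. ∎

### 2.3. Weighted identities

Let $\Lambda=2r\partial_r+d$. A dot denotes $r\partial_r$.

**Lemma 2.2.** *Let $w>0$ be smooth and radial, and let $S=\dot w/w$. Let $f\in H^2$ be in mode $m$, with compact support in $r>R/2$. Then $g=wf$ and $G=wHf$ satisfy*
$$\int|\nabla g|^2+\Big(\lambda_m-V-\frac{S^2}{r^2}\Big)|g|^2=(G,g),\tag{2.6}$$
$$\int2|\nabla g|^2+\frac S{r^2}|\Lambda g|^2+\Big(\dot V+\frac{2S\dot S-2S^2-\ddot S+4\dot S-4S}{r^2}\Big)|g|^2=(G,\Lambda g).\tag{2.7}$$

*Proof.* We compute
$$G=\Big(-\Delta+\lambda_m-V-\frac{S^2}{r^2}\Big)g+\Big(\frac S{r^2}\Lambda+\frac{\dot S-2S}{r^2}\Big)g.$$
The second operator is antisymmetric, which gives (2.6). For (2.7), use $(-\Delta g,\Lambda g)=2\|\nabla g\|^2$, and $(Ug,\Lambda g)=-\int\dot U|g|^2$ for real radial $U$. ∎

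## 3. Proof of Theorem 1.2

Fix $M\equiv\ell$ modulo $K$ with $2N\le M<2N+K$, so that $\lambda_M=-1+o(1)$. Let
$$T=\{(\varrho-R)^2+|x'|^2\le1\}.$$
We use the following four lemmas.

**Lemma 3.1** (Almost positivity). *After replacing $\phi$ by some $e^{i\gamma}\phi\circ\mathcal R_\alpha$ which still satisfies (2.1), we have*
$$\|\phi-\phi^\sharp\|_{H^1(0,N/2)}\le e^{-cN}.$$

We make this replacement from now on. The function $F^+=|\phi^\sharp|^2\phi^\sharp$ has nonnegative coefficients, and Sobolev's inequality gives
$$\|F-F^+\|_{L^2(0,N/2)}\le e^{-cN}.\tag{3.1}$$

**Lemma 3.2** (Lower bound). *We have $\int_T(\operatorname{Re}F_M)_+\,dx\ge e^{-o(N)}$.*

**Lemma 3.3** (A priori estimates). *For every fixed $\mu>0$,*
$$\big\|(r/R)^Me^{-\mu r}(|v_M|+|\nabla v_M|)\big\|_{L^2(2R,N)}\le e^{o(N)}.\tag{3.2}$$
*Moreover, there is $c_1>0$ such that*
$$\big\|(r/R)^Me^{-3r}\,\nu(F_M)\big\|_{L^2(0,N/4)}\le e^{-c_1N}.\tag{3.3}$$

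**Lemma 3.4** (The test function). *Let $y$ be the regular solution of*
$$y''+\frac{2M+d-1}{r}\,y'=(\lambda_M-V)y,\qquad y(0)=1.$$
*Then $0<y\le e^{-r^2/8N+o(N)}$ for $r\le N$, and $y\ge e^{-o(N)}$ for $r\le2R$.*

Let $\Psi=(\varrho/R)^My(r)$. Since $(x_1+ix_2)^M$ is harmonic, $H(\Psi e^{iM\theta})=0$. Fix $0<\epsilon<\min\{c_1/7,1/8\}$. Let $\zeta$ be a cutoff equal to $1$ for $r\le\epsilon N$ and to $0$ for $r\ge2\epsilon N$. By (2.3) and Green's formula,
$$\int\zeta\Psi F_M=\int\Psi e^{-iM\theta}[\Delta,\zeta]v_M.\tag{3.4}$$

On the right side, the integrand is supported in $\epsilon N\le r\le2\epsilon N$. We use $\varrho\le r$, Lemma 3.4, and (3.2) with $\mu=\epsilon/32$. The modulus of the right side is then at most
$$e^{-\epsilon^2N/8+2\mu\epsilon N+o(N)}=e^{-\epsilon^2N/16+o(N)}.$$

On the left side, $\zeta\Psi\ge0$ everywhere, and $\zeta\Psi\ge e^{-o(N)}$ on $T$. Also $\operatorname{Re}F_M\ge(\operatorname{Re}F_M)_+-\nu(F_M)$. By Lemma 3.2 and (3.3), the real part of the left side is at least
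$$e^{-o(N)}-e^{(6\epsilon-c_1)N+o(N)}\ge e^{-o(N)}.$$
These two bounds contradict (3.4), and Theorem 1.2 follows. ∎

## 4. Positivity. Proof of Lemmas 3.1 and 3.2

We use the following classical facts, see [3, 4, 12, 20].

- $Q$ and its derivatives decay exponentially.
- Up to phase and translation, $Q$ is the only minimizer of $\|f\|_{H^1}$ under the constraint $\|f\|_{L^4}=\|Q\|_{L^4}$.
- The operator $L_-=-\Delta+1-Q^2$ is nonnegative, and its kernel is spanned by $Q$.
- The kernel of $L_+=-\Delta+1-3Q^2$ is spanned by $\partial_1Q,\dots,\partial_dQ$.

Minimality gives $L_+\ge0$ on $\{Q^3\}^\perp$. If $a\perp Q^3$ and $(L_+a,a)=0$, then $L_+a$ is a multiple of $Q^3$. Since $L_+Q=-2Q^3$, this forces $a\in\ker L_+$.

**Lemma 4.1.** *The partial Fourier transform $\widehat Q(y_1,k,y')=\int Q(y)e^{-iky_2}dy_2$ is nonnegative.*

This is proved in the Appendix.

### 4.1. Proof of Lemma 3.1

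By Parseval's identity, the map $f\mapsto f^\sharp$ is a contraction in $L^2$. It preserves $\int h|f|^2$ for axisymmetric $h$, and it preserves $\int\operatorname{Im}(\bar f\partial_\theta f)$. Since $|\nabla|f_m||\le|\nabla f_m|$ and $|(f^2)_m|\le((f^\sharp)^2)_m$, we also have
$$\|\nabla f^\sharp\|\le\|\nabla f\|,\qquad q(f^\sharp)\le q(f),\qquad\|f^\sharp\|_{L^4}\ge\|f\|_{L^4}.\tag{4.1}$$
Take $f=\zeta\phi$, where the cutoff $\zeta$ equals $1$ for $r\le N/2$ and $0$ for $r\ge N$. By Lemma 2.1,
$$\|Hf-|f|^2f\|\le e^{-cN}.\tag{4.2}$$

*Step 1. The function $f^\sharp$ is close to $f$.* Define
$$\widetilde Q=\sum_{k\in\mathbb Z}e^{2\pi i\ell k/K}Q\big(\varrho-R,\ R(\theta-2\pi k/K),\ x'\big).$$
Its coefficient of index $m$ is $\frac K{2\pi R}\widehat Q(\varrho-R,m/R,x')$ if $m\equiv\ell$, and zero otherwise. Hence $\widetilde Q^\sharp=\widetilde Q$ by Lemma 4.1. Dominated convergence in the variables $y=(\varrho-R,R\theta,x')$ gives $\|\widetilde Q-Q_R\|=o(1)$. By the contraction property, $\|f^\sharp-f\|=o(1)$. By interpolation with (4.1), the same holds in $L^4$.

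*Step 2. Modulation.* Choose $(\gamma,\alpha)$ minimizing $\|e^{i\gamma}f\circ\mathcal R_\alpha-f^\sharp\|$. By Step 1, $e^{i\gamma}Q_R\circ\mathcal R_\alpha-Q_R$ tends to zero in $L^2$. It is bounded in $H^2$, so it tends to zero in $H^1$. Replacing $\phi$ by $e^{i\gamma}\phi\circ\mathcal R_\alpha$ therefore preserves (2.1), and it does not change $f^\sharp$. After this replacement,
$$(f^\sharp,if)=(f^\sharp,\partial_\theta f)=0.$$
Let $t=\|f\|_{L^4}/\|f^\sharp\|_{L^4}\le1$ and $\eta=tf^\sharp-f$. Then $\|\eta\|_{L^2\cap L^4}=o(1)$. Moreover $\eta$ has the symmetry (1.4), and it is orthogonal to $if$ and $\partial_\theta f$.

*Step 3. Almost orthogonality.* Expanding the equality $\|f+\eta\|_{L^4}^4=\|f\|_{L^4}^4$ gives $(|f|^2f,\eta)=O(\|\eta\|^2_{L^4})$. For bounded axisymmetric $h$, we have
$$2(hf,\eta)+\int h|\eta|^2=(t^2-1)\int h|f|^2.$$
The choice $h=1$ gives $|1-t|\le C\|\eta\|$. For $h=\tanh(\varrho-R)$, and for $h=\tanh x_3$ when $d=3$, we have $\int h|f|^2=o(1)$. For these two functions, $(hf,\eta)=o(\|\eta\|)$.

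*Step 4. Coercivity.* Let
$$\mathcal H(\eta)=q(\eta)-\int|f|^2|\eta|^2-2\int(\operatorname{Re}\bar f\eta)^2.$$
We claim that $\mathcal H(\eta)\ge c\|\eta\|_{H^1}^2$ along a subsequence. We may assume $\eta\ne0$. Let $\tilde\eta=\eta/\|\eta\|_{H^1}$, and let $\eta_*=a+ib$ be a weak $H^1$ limit of $\tilde\eta(z_0+\cdot)$. By symmetry, $K\|\eta_*\|_{H^1}^2\le1$.

By (2.1) and Lemma 2.1, $R^{-1}\partial_\theta(f-Q_R)\to0$ in $L^2$. Also $R^{-1}\partial_\theta[Q(x-z_0)]=\partial_2Q(x-z_0)$. Passing to the limit in Steps 2 and 3, we obtain
$$b\perp Q,\qquad a\perp Q^3,\ \partial_2Q,\ Q\tanh y_1,\ Q\tanh y_3,$$
the last condition being present only for $d=3$. We have $(\partial_jQ,Q\tanh y_j)<0$, and the cross products vanish by parity. So no nonzero element of $\ker L_+$ satisfies these conditions. Therefore $(L_+a,a)+(L_-b,b)>0$ unless $\eta_*=0$.

On balls of fixed radius around the $z_k$, we have $\mathfrak q(\tilde\eta)=(1+o(1))(|\nabla\tilde\eta|^2+|\tilde\eta|^2)$. Elsewhere we use (2.4). Weak lower semicontinuity and local compactness give
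$$\liminf\mathcal H(\tilde\eta)\ge c_0\big(1-K\|\eta_*\|^2_{H^1}\big)+K\big[(L_+a,a)+(L_-b,b)\big]>0.$$
This proves the claim.

*Step 5. Conclusion.* Let $\mathcal S(f)=\frac12q(f)-\frac14\|f\|_{L^4}^4$. By (2.4), (4.1) and the choice of $t$,
$$0\ge\mathcal S(f+\eta)-\mathcal S(f)=(Hf-|f|^2f,\eta)+\tfrac12\mathcal H(\eta)+O(\|\eta\|_{L^4}^3).$$
The last term is $o(\|\eta\|_{H^1}^2)$. By (4.2) and Step 4, $\|\eta\|_{H^1}\le e^{-cN}$. Since $|1-t|\le C\|\eta\|$, we conclude that $\|f^\sharp-f\|_{H^1}\le e^{-cN}$. ∎

### 4.2. Proof of Lemma 3.2

In this proof, all indices are congruent to $\ell$ and have modulus at most $M$. Put $a_m=|\phi_m|$. By Lemma 2.1, $a_m\le C/R$ on $T$. If $|m|\le\sqrt R$, the same lemma and dominated convergence give, uniformly on $T$,
$$R\phi_m=\frac{KR}{2\pi}\int_{-\pi/K}^{\pi/K}\phi\,e^{-im\theta}d\theta=\frac K{2\pi}\widehat Q(\varrho-R,0,x')+o(1).$$
Hence $a_m\ge c/R$ on $T$ for these $m$.

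Let $\xi\ge0$ be a smooth axisymmetric function supported in $T$, with $\|\xi\|=1$ and $\|\xi\|_{L^\infty}+\|\nabla\xi\|\le C$. By (2.3), Lemma 3.1 and (3.1), there is $c_2>0$ such that
$$(-\Delta+m^2\varrho^{-2}+\lambda_m-V)a_m=F_m^++O(e^{-c_2N})\quad\text{in }H^{-1}(T).$$
Set $\varepsilon=e^{-c_2N/2}$. We test this equation against $\xi^2/(a_m+\varepsilon)$, whose $H^1$ norm is $O(\varepsilon^{-2})$. Picone's inequality
$$\nabla a_m\cdot\nabla\frac{\xi^2}{a_m+\varepsilon}\le|\nabla\xi|^2$$
yields
$$\int\xi^2\,\frac{F_m^++7\varepsilon}{a_m+\varepsilon}\le C(1+m^2).\tag{4.3}$$

Suppose that $m=m_1+m_2-m_3$. All the terms in the sum defining $F_m^+$ are nonnegative, and $a_{m_i}\le1$ on $T$. Thus
$$F_m^++7\varepsilon\ge\prod_{i=1}^3(a_{m_i}+\varepsilon)\quad\text{on }T.\tag{4.4}$$
Define $J_m=-\int\xi^2\log(a_m+\varepsilon)\geq 0$. By (4.3), (4.4) and Jensen's inequality,
$$J_m\le J_{m_1}+J_{m_2}+J_{m_3}+\log\big(C(1+m^2)\big).$$

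Given $m$ with $|m|>\sqrt R$, choose $m_1=m_2\equiv\ell$ within distance $K$ of $m/3$, and put $m_3=2m_1-m$. Then $|m_i|\le|m|/3+2K$. Let
$$t_j=3K+3^j(\sqrt R-3K),\qquad I_j=\max_{|m|\le t_j}J_m.$$
We obtain $I_0\le C\log R$ and $I_{j+1}\le3I_j+C\log t_{j+1}$. It follows that $I_j\le C3^j\log R$. Taking the first $j$ with $t_j\ge M$, we get
$$J_m\le CN\frac{\log R}{\sqrt R}=o(N)\qquad\text{for }|m|\le M.$$
Now (4.4) for $m=M$ and Jensen's inequality give $\int\xi^2(F_M^++7\varepsilon)\ge e^{-o(N)}$. The lemma follows from (3.1). ∎

## 5. A priori estimates. Proof of Lemma 3.3

Fix $B\ge1$. In Section 5.1 the constants may depend on $B$. Put
$$\langle m\rangle=\min\{|m|,M\},\qquad r_1=R+\sqrt R,\qquad\sigma(r)=\log\frac{(r+1)(r_1+BN)}{(r_1+1)(r+BN)}.$$
The function $\sigma$ is increasing, vanishes at $r_1$, and satisfies $e^{\sigma(\infty)}\le2BN/R$. Moreover,
$$M\sigma\ge M\log(r/R)-2r/B-o(N)\qquad\text{for }r_1\le r\le N.\tag{5.1}$$
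Let $p=\dot\sigma\in(0,1)$ and
$$\kappa=1-p=\frac1{r+1}+\frac r{r+BN}.$$
Direct differentiation gives $\dot p\ge-\kappa$ and $|\dot p|+|\ddot p|\le C$.

For $r\ge R$, and uniformly in $m$, we have
$$Y\le C\Big(\frac{\kappa m^2}{r^2}+|\lambda_m|\Big),\qquad\frac{|m|}{r^2}=o\Big(\frac{\kappa m^2}{r^2}+|\lambda_m|\Big).\tag{5.2}$$
Indeed, if $|m|\ge N/2$, this follows from $\kappa\ge c\min\{1,r/N\}$ and $\kappa\ge cN^{-1/2}$. If $|m|\le N/2$, it follows from $\lambda_m\ge1/2$ and
$$|m|r^{-2}\le r^{-1/2}(m^2r^{-3}+1).\tag{5.3}$$

The behaviour of $\phi$ at infinity enters only through the next lemma, which is proved in Section 6.

**Lemma 5.1.** *There is a finite $D\ge N^{3/2}$ such that:*

*(a) $Z=o(Y)$ uniformly for $R\le r\le2D$.*

*(b) $\|r\phi\|_{H^1(N,D)}=o(1)$.*

*(c) There are $\beta_m\ge0$ with $\sum\beta_m=o(1)$ such that*
$$\mathcal B_m:=\int_{D\le r\le2D}r^4|\nabla v_m|^2+r^2|v_m|^2+r^6|F_m|^2\le\Big(\frac{2BN}R\Big)^{-2\langle m\rangle}\beta_m+e^{-cN}\|rv_m\|^2_{L^2(D/4,D)}.$$

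### 5.1. Control of the angular modes

**Lemma 5.2.** *Let $0\le n\le|m|$ and $w=r^2e^{n\sigma}$. If $f\in H^2$ is in mode $m$ and supported in $R\le r\le2D$, then*
$$\|r^{-1}wf\|_{H^1}\le C\|rwHf\|.$$

*Proof.* We use the notation of Lemma 2.2, with $S=2+np$. By (1.5),
$$\mathcal K:=\int|\nabla g|^2-n^2p\,r^{-2}|g|^2\ge\int\kappa|\nabla g|^2\ge\int\kappa m^2r^{-2}|g|^2.$$
Since $\dot S\ge-n\kappa$, both $S^2$ and $S^2-S\dot S$ are at most
$$S(S+n\kappa)=(2+np)(2+n)\le n^2p+4n+4.\tag{5.4}$$
Also $(G,\Lambda g)\le\int Sr^{-2}|\Lambda g|^2+\|rG\|^2$, because $S\ge2$. Thus (2.7) gives
$$2\mathcal K\le C\int(Z+|m|r^{-2})|g|^2+\|rG\|^2.$$

Next, $-4n-4\le n^2p-S^2\le\kappa m^2$. Hence (2.6) gives
$$|\lambda_m|\|g\|^2\le2\mathcal K+C\int(Z+|m|r^{-2})|g|^2+\|rG\|^2.$$
We combine these two inequalities and absorb the integrals on the right, using (5.2) and Lemma 5.1(a). This gives
$$\int\kappa|\nabla g|^2+Y|g|^2\le C\|rG\|^2.$$
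Since $\kappa$ and $Y$ are at least $r^{-2}$, the lemma follows. ∎

For $\tau\in[0,1]$, define
$$w_m=r^2e^{\tau\langle m\rangle\sigma},\qquad\mathcal X_\tau^2=\sum_m\|r^{-1}w_mv_m\|^2_{H^1(r_1,D)}.$$
The quantity $\mathcal X_\tau$ is finite and continuous in $\tau$, because $\langle m\rangle\le M$ and $D<\infty$. By Lemmas 2.1 and 5.1(b), $\mathcal X_0=o(1)$.

We apply Lemma 5.2 to $\zeta v_m$, where the cutoff $\zeta$ equals $1$ on $[r_1,D]$ and is supported in $[r_1-1,2D]$. Then we square and sum over $m$. The two transition layers contribute as follows.

- On $[r_1-1,r_1]$ we have $w_m\le r^2$. By Lemma 2.1, this layer contributes at most $R^Ce^{-c\sqrt R}$.
- The layer $[D,2D]$ contributes at most $C\sum_me^{2\tau\langle m\rangle\sigma(\infty)}\mathcal B_m$. For $r\ge D/4$ we have $M(\sigma(\infty)-\sigma(r))\le CN^2/D\le C\sqrt N$. By Lemma 5.1(c), the contribution is at most $o(1)+e^{-cN}\mathcal X_\tau^2$.

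Therefore
$$\mathcal X_\tau^2\le C\sum_m\|rw_mF_m\|^2_{L^2(r_1,D)}+o(1).$$

If $m=m_1+m_2-m_3$, then $\langle m\rangle\le\sum_i\langle m_i\rangle$. Hence $w_m\le r^{-4}w_{m_1}w_{m_2}w_{m_3}$ for $r\ge r_1$. Put
$$\Phi=r^{-1}\sum_mw_m|\phi_m|e^{im\theta},\qquad\text{so that}\quad\|\Phi\|_{H^1(r_1,D)}\le\mathcal X_\tau.$$
By (2.3), $rw_m|F_m|\le(|\Phi|^2\Phi)_m$. The Parseval identity and Sobolev's inequality give
$$\sum_m\|rw_mF_m\|^2_{L^2(r_1,D)}\le\|\Phi\|^6_{L^6(r_1,D)}\le C\mathcal X_\tau^6.\tag{5.5}$$
Thus $\mathcal X_\tau^2\le C\mathcal X_\tau^6+o(1)$, uniformly in $\tau$. A continuity argument yields
$$\mathcal X_1=o(1).\tag{5.6}$$
Taking $B\ge2/\mu$ and using (5.1), we obtain (3.2).

### 5.2. Control of the negative parts

We now take $B=\tau=1$. Let
$$e_m=\phi_m-(\operatorname{Re}\phi_m)_+,\qquad\text{so that}\quad|e_m|=\nu(\phi_m).$$
The real part of $e_m$ vanishes where $\operatorname{Re}\phi_m>0$, and $\operatorname{Re}(z\bar e_m)\le\nu(z)|e_m|$ for all $z\in\mathbb C$. Testing (2.3) against $h^2e_me^{im\theta}$, for a smooth radial $h$ with compact support, therefore gives
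$$q(he_me^{im\theta})\le\int|h'|^2|e_m|^2+h^2\nu(F_m)|e_m|.\tag{5.7}$$

Let $\tilde w_m=e^{-r/2}w_m$. Its logarithmic derivative is $S/r-1/2$, where $S=2+np$ and $n=\langle m\rangle$. For $R\le r\le N/3$ we have $p\ge2/3$, hence $S/r\ge2n/N$. By (5.4), any $E$ in mode $m$ satisfies on this shell
$$\mathfrak q(E)-\Big(\frac Sr-\frac12\Big)^2|E|^2\ge|\nabla E|^2+\Big(\frac34-o(1)-\frac{n^2p}{r^2}+\frac{2n-|m|}N-\frac{4|m|}{r^2}\Big)|E|^2.$$
If $|m|\le2M$, then $2n\ge|m|$. If $|m|>2M$, then $(m^2-n^2)p\,r^{-2}\ge|m|/N$. Using (1.5) and (5.3), we get in both cases
$$\mathfrak q(E)-\Big(\frac Sr-\frac12\Big)^2|E|^2\ge\frac12\big(\kappa|\nabla E|^2+|E|^2\big).\tag{5.8}$$

In (5.7) we take $h=\zeta\tilde w_m$, where the cutoff $\zeta$ equals $1$ on $[r_1,N/4]$ and is supported in $[r_1-1,N/3]$. We use (5.8), apply the Cauchy–Schwarz inequality and sum over $m$. Both transition layers contribute $O(e^{-cN})$. On the inner one this follows from Lemma 3.1 and (3.1). On the outer one it follows from (5.5), (5.6) and $e^{-r/2}\le e^{-N/8}$. Hence $\widetilde\Phi=r^{-1}\sum_m\tilde w_m|e_m|e^{im\theta}$ satisfies
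$$\|\widetilde\Phi\|^2_{H^1(r_1,N/4)}\le C\sum_m\|\tilde w_m\nu(F_m)\|^2_{L^2(r_1,N/4)}+e^{-cN}.\tag{5.9}$$

The function $\nu$ is subadditive. Comparing each factor with the positive part of its real part, we find
$$\nu(a_1a_2\bar a_3)\le\nu(a_1)|a_2a_3|+\nu(a_2)|a_1a_3|+\nu(a_3)|a_1a_2|.$$
The argument leading to (5.5) then gives
$$\sum_m\|\tilde w_m\nu(F_m)\|^2_{L^2(r_1,N/4)}\le C\mathcal X_1^4\|\widetilde\Phi\|^2_{H^1(r_1,N/4)}.$$
By (5.6) and (5.9), this sum is $O(e^{-cN})$. Together with (5.1), this proves (3.3) on $r_1\le r\le N/4$. For $r\le r_1$, we use (3.1) and $(r/R)^M\le e^{o(N)}$. Lemma 3.3 is proved. ∎

## 6. The far field. Proof of Lemma 5.1

Let $0\le\alpha\le N^{-1/2}$. Let $w>0$ be a smooth bounded radial weight such that $w\le e^{C\sqrt N}$ for $r\le N$. Assume that $S=\dot w/w$ is bounded and nonnegative, and that
$$S+|\dot S|+|\ddot S|\le C(1+\alpha r).$$
Let $\zeta$ be a cutoff equal to $1$ on $[N/4,b]$ and supported in $[N/8,2b]$. Put $g_m=w\zeta v_m$ and $G_m=w\zeta F_me^{im\theta}$.

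We apply Lemma 2.2 to $\zeta v_m$, and add (2.7) to the bound for $|\lambda_m|\|g_m\|^2$ given by (2.6). This yields
$$\|\nabla g_m\|^2+|\lambda_m|\|g_m\|^2\le C\int(Z+\alpha^2)|g_m|^2+(G_m,\Lambda g_m)+|(G_m,g_m)|+\mathcal E_m.\tag{6.1}$$
The term $\mathcal E_m$ comes from $[\Delta,\zeta]v_m$. It is bounded by the integral of $Cw^2(1+S)(|\nabla v_m|^2+|v_m|^2)$ over the two transition layers. By Lemma 2.1 and the fact that $\phi\in H^1$,
$$\sum_m\mathcal E_m\le e^{-cN}+o_b(1),$$
where $o_b(1)\to0$ as $b\to\infty$ with everything else fixed. We denote by $\mathcal E$ any quantity of this size. By (1.5) and (5.2), the left side of (6.1) controls $c\int Y|g_m|^2$.

We first take $\alpha=0$ and
$$w=r^s(1+r^2/P^2)^{-s/2},\qquad s\in\{1/2,2\},$$
where $P$ is a large parameter, and we sum (6.1) over all $m$. Write $\omega_1=w\zeta$ and $g=\omega_1\phi$. An integration by parts gives
$$\sum_m(G_m,\Lambda g_m)=\frac12\int\operatorname{div}(\omega_1^2x)|\phi|^4\le C\int\omega_1^2|\phi|^4+\mathcal E.$$
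For a suitable choice of signs in $\tilde\phi=\sum\pm v_m$, we also have
$$\sum_m|(G_m,g_m)|=(\omega_1^2F,\tilde\phi)\le\int\omega_1^2(|\phi|^4+|\tilde\phi|^4).$$
To bound these integrals we use
$$\int\omega_1^2|f|^4\le C\|f\|^2_{H^1(N/8,\infty)}\big(\|\nabla(\omega_1f)\|^2+\|f\nabla\omega_1\|^2\big).$$
For $d=3$, this follows from Hölder's inequality and $\dot H^1\subset L^6$. For $d=2$, it is the embedding $\dot W^{1,1}\subset L^2$ applied to $\omega_1|f|^2$. The right side takes the same value for $f=\phi$ and $f=\tilde\phi$, and its first factor is $o(1)$ by (2.1). We conclude that
$$\|\nabla g\|^2+\int Y|g|^2\le C\int Z|g|^2+\mathcal E.\tag{6.2}$$

### Case I: Fast decaying potentials

Here $Z=o(Y)$ on the whole region $r\ge R$, which gives (a) for every $D$. We take $s=2$ in (6.2) and absorb the first term on the right. Letting $b\to\infty$ and then $P\to\infty$, we get
$$\int_{r\ge N/4}r^4|\nabla\phi|^2+r^2|\phi|^2\le e^{-cN}.$$
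This proves (b). It also gives $r^3F\in L^2$, by Sobolev's inequality. Hence, for each term of the sequence, $\sum_m\mathcal B_m\to0$ as $D\to\infty$. We obtain (c) by choosing $D$ large enough.

### Case II: Slow decaying potentials

Now $d=3$. Put $D_1=N^{1+0.95\rho}$. Since $(1+0.95\rho)(2-\rho)\le1.95$, we have
$$Z=o(\min\{1,N^2r^{-2}\})\ \text{ for }R\le r\le D_1,\qquad Z=o(N^2D_1^{-2})\ \text{ for }r\ge D_1.\tag{6.3}$$
If $\min_m|\lambda_m|\ge N^2/(10D_1^2)$, then $Z=o(Y)$ for all $r\ge R$, and the proof of Case I applies.

Otherwise there is an integer $m_0=N+o(1)$ such that
$$|\lambda_{m_0}|<\frac{N^2}{10D_1^2},\qquad|\lambda_m|\ge\frac1{2N}\quad\text{for }m\ne m_0.$$
The mode $m_0$ may then contain a distant bound state of the potential, and we treat it separately. We choose $D=N^{1+0.55\rho}$, so that (a) follows from (6.3). Write
$$v=v_{m_0},\qquad\phi^\perp=\phi-v,\qquad F^\perp=F-F_{m_0}e^{im_0\theta}.$$

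*Step 1. Newton's law.* For a smooth function $a$ with compact support in $r>R/2$, the virial identity for the solution (1.2) reads
$$\Omega^2\int\partial_\theta^2a\,|\phi|^2=\int4\operatorname{Re}\sum_{j,k}\partial_{jk}a\,\partial_j\phi\,\partial_k\bar\phi-\Delta^2a\,|\phi|^2-\Delta a\,|\phi|^4+2\nabla a\cdot\nabla V\,|\phi|^2.$$
Take $a=x_1$ on the ball $\mathbf B$ of center $z_0$ and radius $cR$, and cut it off in the ball of twice this radius. By Lemma 2.1 and Condition 1.1,
$$\Omega^2\int_{\mathbf B}x_1|\phi|^2=-2\int_{\mathbf B}\frac{x_1}rV'|\phi|^2+O(e^{-cR})\ge cR^{-1-\rho}.$$
Hence $N^2\le CR^{2+\rho}$, and
$$N/R\le CN^{\rho/(2+\rho)}\le CN^{\rho/3}.\tag{6.4}$$

*Step 2. Smallness of the nonlinearity.* Take $s=1/2$ in (6.2). Then $Zw^2\le C$, so the first term on the right is $o(1)$ by (2.1). Let $b\to\infty$ and $P\to\infty$. Sobolev's inequality and Lemma 2.1 give
$$\|r^{1/2}\phi\|_{L^6(N/8,\infty)}=o(1).$$
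The same bound holds for $v$, which is an average of rotations of $\phi$ multiplied by phases.

The function $F^\perp$ is the projection of $F-|v|^2v$ onto the modes $m\ne m_0$, and
$$\big|F-|v|^2v\big|\le C(|\phi|^2+|v|^2)|\phi^\perp|.$$
By Hölder's inequality, every radial $h$ supported in $r\ge N/8$ therefore satisfies
$$\|rhF^\perp\|\le o(1)\|h\phi^\perp\|_{L^6},\qquad\|rhF_{m_0}\|\le o(1)\big(\|hv\|_{L^6}+\|h\phi^\perp\|_{L^6}\big).\tag{6.5}$$

*Step 3. The modes $m\ne m_0$.* Take $\alpha=N^{-0.52}$ and $w=\exp(\alpha P\arctan(r/P))$. We sum (6.1) over $m\ne m_0$, and put $g=w\zeta\phi^\perp$. The left side controls $\int(Y+N^{-1})|g|^2$, while
$$Z+\alpha^2\le Cr^{-1}+N^{-1.04}=o(Y+N^{-1})\qquad\text{for }r\ge N/8.$$
By (6.5) and the inequalities of Hardy and Sobolev, the terms containing $G_m$ add up to $o(\|\nabla g\|^2)$. We absorb all these terms and let $b\to\infty$, then $P\to\infty$. This gives
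$$\|e^{\alpha r}\phi^\perp\|_{H^1(N/4,\infty)}\le e^{-cN}.\tag{6.6}$$
So $\phi^\perp$ satisfies (b). Since $\alpha D\ge N^{1.03}$, the estimates (6.5) and (6.6) also give
$$\sum_{m\ne m_0}\mathcal B_m\le e^{-N^{1.02}}.$$
As $(2BN/R)^{2M}\le e^{CN\log N}$, this proves (c) for $m\ne m_0$.

*Step 4. The mode $m_0$.* Let $l\in\{N/4,D/4\}$. Put $h=\zeta_1h_0$, where
$$h_0=\min\big\{(r/4l)^{0.9N},\ 1,\ (2D/r)^{0.9N}\big\},$$
and the cutoff $\zeta_1$ equals $1$ on $[2l,D_1/2]$ and is supported in $[l,D_1]$. On this support,
$$|\lambda_{m_0}|+|V|\le(0.1+o(1))N^2r^{-2},\qquad|h_0'|^2\le0.81N^2r^{-2}h_0^2.$$
On the other hand, $\|\nabla(hv)\|\ge m_0\|hv/r\|$ by (1.5), and $0.1+0.81<1$. So the identity (2.5) for the mode $m_0$, together with (6.5), gives
$$\|\nabla(hv)\|\le C\Big(2^{-0.9N}\|v\|_{L^2(l,2l)}+(4D/D_1)^{0.9N}+\|\phi^\perp\|_{L^6(l,\infty)}\Big).$$
The first two terms come from the transition layers of $\zeta_1$. Note that $h=1$ on $[4l,2D]$, and that $D$ and $D_1$ are powers of $N$.

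For $l=N/4$, this estimate and (6.6) prove (b) for $v$. For $l=D/4$, we use (6.5) and (6.6) once more and find
$$\mathcal B_{m_0}\le e^{-cN}\|rv\|^2_{L^2(D/4,D)}+C^NN^{-0.72\rho N}.$$
By (6.4), $(2BN/R)^{2m_0}\le C^NN^{2\rho N/3}$. Since $0.72>2/3$, property (c) holds for $m_0$ as well. Lemma 5.1 is proved. ∎

## 7. Appendix

**Proof of Lemma 3.4.** Let $k=2M+d-1$. As long as $y>0$, the function $b=y'/y$ satisfies
$$b(r)=r^{-k}\int_0^rt^k\big(\lambda_M-V(t)-b(t)^2\big)\,dt.$$
We argue under the bootstrap assumption $|b|\le1$. For $r\le2R$, the formula gives $|b|\le CR/N$. For $2R\le r\le N$, the part $t\le R/2$ of the integral is negligible, and $\lambda_M-V=-1+o(1)$ on the remaining part. Hence
$$-(2+o(1))\frac r{4N}\le b(r)\le-(1-o(1))\frac r{4N}.$$
In both ranges $|b|\le3/4$, which closes the bootstrap on $[0,N]$. The lemma follows from $y=\exp\int_0^rb$ and $R^2/N=o(N)$. ∎

**Proof of Lemma 4.1.** Let $Q^*$ be the function whose partial Fourier transform is $|\widehat Q|$. As in (4.1),
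$$\|Q^*\|_{H^1}\le\|Q\|_{H^1},\qquad\|Q^*\|_{L^4}\ge\|Q\|_{L^4}.$$
By the variational characterization of $Q$, we have $Q^*=e^{i\gamma}Q(\cdot-a)$ for some $\gamma$ and $a$. Thus
$$|\widehat Q|(y_1,k,y')=e^{i(\gamma-ka_2)}\,\widehat Q(y_1-a_1,k,y'-a').$$
The function $\widehat Q$ is real and continuous, and it is positive at $k=0$. Taking $k$ small, we find $e^{i\gamma}=1$ and $a_2=0$. The identity then shows that $\widehat Q\ge0$ everywhere. ∎
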